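\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RN}{\mathbb{R}}
\newcommand{\CN}{\mathbb{C}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thr]{Remark}

\title{Positive Traces on Generalized $q$-Weyl Algebras\\ via Measures on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cA$ be the generalized $q$-Weyl algebra attached to a Laurent polynomial $P$. Klyuev classified the positive definite invariant Hermitian forms on $\cA$, or equivalently its positive traces. We give a short proof of this classification, with no restriction on the position of the roots of $P$. A positive trace is a measure on the circle. Once we remove finitely many atoms and multiply this measure by a theta function, the trace condition becomes a two-term recurrence for its Fourier coefficients.
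\end{abstract}

\section{Introduction}

Let $\rho$ be an antilinear automorphism of a complex algebra $\cA$. By a \emph{trace} we mean a linear functional $T$ on $\cA$ with $T(ab)=T\big(b\rho^2(a)\big)$ for all $a,b$. A trace is \emph{positive} if $T(a\rho(a))>0$ whenever $a\neq0$. Such traces arise in representation theory and in supersymmetric gauge theory~\cite{GT}. Etingof, Klyuev, Rains and Stryker~\cite{EKRS} classified them for quantized Kleinian singularities of type~$A$, and Klyuev~\cite{K1} did so for the following $q$-analogue.

Fix $0<q<1$ and a nonzero Laurent polynomial $P$ that is real on $S^1$. The generalized $q$-Weyl algebra $\cA$ has generators $u$, $v$, $Z^{\pm1}$ and relations
\[
Zu=q^2uZ,\qquad Zv=q^{-2}vZ,\qquad uv=P\big(q^{-1}Z\big),\qquad vu=P(qZ).
\]
Fix also $c\in\RN$, put $t=\ee^{2\pi\ii c}$, and define $\rho$ by
\[
\rho(u)=\ee^{-\pi\ii c}v,\qquad \rho(v)=\ee^{\pi\ii c}u,\qquad \rho(Z)=Z^{-1}.
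\]
Then $\rho^2$ multiplies $u$, $v$, $Z$ by $t$, $t^{-1}$, $1$. A trace is determined by its restriction to $\CN\big[Z^{\pm1}\big]$ (Lemma~\ref{LemAlgebra}). We identify this ring with the ring of trigonometric polynomials in $x$ by setting $Z=z=\ee^{2\pi\ii x}$.

To state the classification, write $q=\ee^{\pi\ii\tau}$ with $\tau\in\ii\RN_{>0}$, and let $p(x)=P\big(\ee^{2\pi\ii x}\big)$. The annulus $U=\big\{q<|z|<q^{-1}\big\}$ corresponds to the strip $V=\{|\Im x|<|\tau|/2\}$. Let $\alpha_1,\dots,\alpha_l$ be the zeros of $p$ in $V$ with $0\le\Re\alpha_j<1$, repeated according to multiplicity, and put $\beta_j=\alpha_j+\frac12$. This list is stable under complex conjugation. The entire function
\[
p_1(x)=\frac{p(x)}{\prod_{j=1}^l\cos\pi(x-\beta_j)}
\]
is real on $\RN$ and has no zeros in $V$, so it has a constant sign $(-1)^{m_0}$ on $\RN$, where $m_0\in\{0,1\}$. Since $p_1(x+1)=(-1)^lp_1(x)$, the number $l$ is even. Put
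\[
\sigma=\sum_j\beta_j+c+m_0\in\RN,\qquad
B=\big\{\xi\in\RN/\ZN\colon p\big(\xi+\tfrac\tau2\big)=0\big\},\qquad r=|B|.
\]
Thus $l$ counts the roots of $P$ in $U$ with multiplicity, and $r$ counts the distinct roots of modulus~$q$.

Let $\vartheta(x)=\sum_{k\in\ZN}q^{k^2}\ee^{2\pi\ii kx}$ and $\Theta(x)=\prod_{j=1}^l\vartheta(x-\beta_j)$. Denote by $\cF_{l,\sigma}$ the space of entire functions $f$ with
\begin{equation}\label{EqF}
f(x+1)=f(x),\qquad f(x+\tau)=\ee^{-\pi\ii(2lx+l\tau-2\sigma)}f(x).
\end{equation}
Denote by $\cC_{l,\sigma}$ the cone of nonzero $f\in\cF_{l,\sigma}$ with
\begin{equation}\label{EqC}
f(x)\ge0,\qquad \ee^{\pi\ii(lx-\sigma)}f\big(x+\tfrac\tau2\big)\ge0\qquad\text{for all }x\in\RN.
\end{equation}

\begin{thr}\label{ThrMain}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$1.$] The formula
\begin{equation}\label{EqTrace}
T(R)=\int_0^1R(x)\frac{f(x)}{\Theta(x)}\,\dd x+\sum_{\xi\in B}\kappa_\xi R(\xi),
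\end{equation}
with $f\in\cC_{l,\sigma}$ and $\kappa_\xi\ge0$, defines an isomorphism from $\cC_{l,\sigma}\times\RN_{\ge0}^r$ onto the cone of positive traces on $\cA$.
\item[$2.$] The elements of $\cC_{l,\sigma}$ are exactly the functions
\[
\lambda\prod_{j=1}^{l/2}\vartheta(x-a_j)\vartheta(x-\ovl{a_j}),\qquad \lambda>0,\quad a_j\in\CN,\quad \sum_j(a_j+\ovl{a_j})-\sigma\in2\ZN.
\]
\item[$3.$] If $l>0$, then $\cC_{l,\sigma}$ has dimension $l$ and is isomorphic to $\cC_{l,0}$. Hence the cone of positive traces is isomorphic to $\cC_{l,0}\times\RN_{\ge0}^r$, and depends on $P$ and $c$ only through $l$ and $r$. If $l=0$, then $\cC_{l,\sigma}=\RN_{>0}$ when $\ee^{-\pi\ii c}P>0$ on $S^1$, and $\cC_{l,\sigma}$ is empty otherwise.
\end{enumerate}
\end{thr}

This contains both classification theorems of~\cite{K1}: Theorem~3.7 there is the case when all roots of $P$ lie in $U$, and Theorem~4.7 is the general case. Their printed statements need small corrections, which we list in Remark~\ref{RemCorrections}.

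The proof in~\cite{K1} begins with a description of all traces, in three stages according to the position of the roots. Three separate approximation arguments then exclude poles of the weight on the circle, derivatives of point masses on the circle, and functionals supported off the circle. A shorter approach, in which positivity is used first, is due to Klyuev~\cite{K2}, who applies it to a wider family of conjugations. He observes that the numbers $T\big(Z^k\big)$ are bounded, solves an equation for their formal generating series, compares growth rates, and continues the series meromorphically. That paper assumes that $P$ has no roots of modulus $q^{\pm1}$, and it relies on~\cite{K1} for the analysis of the sign conditions. Related classifications for other Coulomb branches are given in~\cite{K3,KV}.

We follow~\cite{K2} in starting from positivity, but use it to represent $T$ by a measure $\mu$. The main step is to evaluate the trace condition on the functions $\ee^{-2\pi\ii kx}\Theta\big(x+\frac\tau2\big)$ rather than on polynomials. The result is that, away from $B$, the Fourier coefficients of $\Theta\mu$ obey the recurrence that defines $\cF_{l,\sigma}$. So we need no description of the space of all traces, no comparison of growth rates and no analytic continuation. All positions of the roots are handled by the same argument.

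The paper is organized as follows. Section~\ref{SecTraces} reduces the problem to trigonometric polynomials and constructs traces from theta functions. Its two tools, the reduction to degrees $0$ and $1$ and a shift of contour, are taken from~\cite{EKRS,K1} and are proved again here. Section~\ref{SecPositivity} contains the main step and the proof of Theorem~\ref{ThrMain}. Beyond basic analysis we use only Herglotz's theorem and the periodicity and zeros of $\vartheta$.

\section{Traces and theta functions}\label{SecTraces}

\subsection{Preliminaries}

For a function $S$ of $x$ we write
\[
S_\pm(x)=S\big(x\pm\tfrac\tau2\big),\qquad S^*(x)=\ovl{S(\ovl x)}.
\]
Let $\cA_0=\CN\big[Z^{\pm1}\big]$. For $R\in\cA_0$ the definitions give
\[
uR_+=R_-u,\qquad vR_-=R_+v,\qquad uv=p_-,\qquad vu=p_+,\qquad \rho(R_+)=(R^*)_-.
\]
Hence $\cA$ is spanned by the spaces $\cA_k=u^k\cA_0$ and $\cA_{-k}=v^k\cA_0$, $k\ge0$. The substitution $v\mapsto u^{-1}p_-$ embeds $\cA$ in the quantum torus generated by $u^{\pm1}$, $Z^{\pm1}$. So $\cA=\bigoplus_{k\in\ZN}\cA_k$ is a graded domain.

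\begin{lem}\label{LemAlgebra}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$1.$] A functional $T$ is a trace exactly when it vanishes on $\cA_k$ for all $k\ne0$ and
\begin{equation}\label{EqTraceCondition}
T\big((pR)_-\big)=t\,T\big((pR)_+\big)\qquad\text{for all }R\in\cA_0.
\end{equation}
\item[$2.$] A trace $T$ is positive exactly when, for all nonzero $R\in\cA_0$,
\begin{equation}\label{EqPositivity}
T(RR^*)>0,\qquad \ee^{-\pi\ii c}\,T\big((pRR^*)_-\big)>0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
1. The elements $a$ such that $T(ab)=T\big(b\rho^2(a)\big)$ for all $b$ form a subalgebra, so we only test the generators. Since $Zb=q^{2k}bZ$ for $b\in\cA_k$, the condition for $a=Z^{\pm1}$ says that $T(\cA_k)=0$ for $k\ne0$. Given this, for $a=u$ only $b=vR_-$ matters, and $ub=(pR)_-$, $bu=(pR)_+$. For $a=v$ only $b=uR_+$ matters, and $vb=(pR)_+$, $bv=(pR)_-$. Both cases give~\eqref{EqTraceCondition}.

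2. Put $N(a)=T(a\rho(a))$. Since $\rho(\cA_k)=\cA_{-k}$, the number $N(a)$ is the sum of the values of $N$ on the homogeneous components of $a$. The trace identity gives
\[
N(ab)=T\big(b\rho(a)\rho(b)\rho^2(a)\big)=N(b\rho(a)).
\]
A nonzero element of degree $k\ge2$ has the form $ub$, and $b\rho(u)$ is nonzero of degree $k-2$. A nonzero element of degree $k<0$ has the form $vb$, and $b\rho(v)$ is nonzero of degree $k+2$. So only degrees $0$ and $1$ need to be tested. The two expressions in~\eqref{EqPositivity} are $N(R)$ and $N(uR_+)$.
\end{proof}

\begin{rem}
Positive traces are the same as positive definite Hermitian forms that are invariant, meaning $(ya,b)=(a,b\rho(y))$ for all $a,b,y\in\cA$. A positive trace gives the form $T(a\rho(b))$. Conversely, an invariant Hermitian form also satisfies $(a\rho(y),b)=(a,yb)$. So for $T(a)=(a,1)$ we get $(a,b)=T(a\rho(b))$ and $T(ya)=(a,\rho(y))=T\big(a\rho^2(y)\big)$.
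\end{rem}

\subsection{Traces attached to theta functions}

The function $\vartheta$ is $1$-periodic and satisfies $\vartheta(x+\tau)=\ee^{-\pi\ii(2x+\tau)}\vartheta(x)$. Its zeros are simple and form the set $\frac{1+\tau}2+\ZN+\ZN\tau$; see \cite[Chapter~I]{Mum}. Both $\vartheta$ and
\[
\vartheta_2(x):=\ee^{\pi\ii x}\vartheta_+(x)=\sum_{k\in\ZN}q^{k^2+k}\cos\pi(2k+1)x
\]
are real on $\RN$ and positive at $0$.

Comparing Fourier coefficients in~\eqref{EqF}, we see that an entire function $f=\sum f_k\ee^{2\pi\ii kx}$ lies in $\cF_{l,\sigma}$ if and only if
\begin{equation}\label{EqRecurrence}
f_{k+l}=\ee^{-2\pi\ii\sigma}q^{2k+l}f_k\qquad\text{for all }k\in\ZN.
\end{equation}
Moreover, \emph{every} solution of~\eqref{EqRecurrence} defines an entire function. Indeed, for $l>0$ the sequence $|f_k|q^{-k^2/l}$ is $l$-periodic, and for $l=0$ all $f_k$ with $k\ne0$ vanish. In particular, $\dim\cF_{l,\sigma}=l$ for $l>0$. The transformation law of $\vartheta$ gives
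\begin{equation}\label{EqTheta}
t\,\Theta(x+\tau)=\ee^{-\pi\ii(2lx+l\tau-2\sigma)}\Theta(x).
\end{equation}

\begin{lem}\label{LemSigns}
The function $\Theta$ is positive on $\RN$. The function $H=p/\Theta_+$ is holomorphic on $\ovl V$ and has no zeros in $V$. For every real $x$, the number $\ee^{-\pi\ii c}H(x)$ is a positive multiple of $\ee^{\pi\ii(lx-\sigma)}$.
\end{lem}

\begin{proof}
The function $\psi(x)=\vartheta_2(x)/\cos\pi x$ is entire and has no zeros with $|\Im x|<|\tau|$. Let $\chi$ be $\vartheta$ or $\psi$. Then $\chi$ has no zeros in $V$ and is positive on $\RN$. Hence $\prod_j\chi(x-\beta_j)>0$ on $\RN$: a real $\beta_j$ contributes a positive factor, and a conjugate pair contributes $|\chi(x-\beta_j)|^2>0$. For $\chi=\vartheta$ this is the first claim. The others follow from the case $\chi=\psi$ and the identity
\[
H(x)=\ee^{\pi\ii(lx-\sum\beta_j)}\,\frac{p_1(x)}{\prod_j\psi(x-\beta_j)},
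\]
whose denominator has no zeros in $\ovl V$.
\end{proof}

\begin{prop}\label{PropConstruction}
For any $f\in\cF_{l,\sigma}$ and $\kappa_\xi\in\CN$, formula~\eqref{EqTrace} defines a trace, and
\begin{equation}\label{EqSecondForm}
T\big((pR)_-\big)=\int_0^1RHf_+\,\dd x\qquad\text{for all }R\in\cA_0.
\end{equation}
\end{prop}

\begin{proof}
On $\RN$ we have $p_-=\ovl{p_+}$, so both $p_+$ and $p_-$ vanish on $B$. Thus the point masses do not contribute to either side of~\eqref{EqTraceCondition}. Let $w=f/\Theta$. By~\eqref{EqF} and~\eqref{EqTheta}, $w(x+\tau)=tw(x)$. So the function $G=Rpw_+=RHf_+$ satisfies $G_-=(pR)_-w$ and $G_+=t(pR)_+w$. It is $1$-periodic and holomorphic on $\ovl V$. By Cauchy's theorem, $G_-$, $G$ and $G_+$ have the same integral over $[0,1]$. This gives~\eqref{EqTraceCondition} and~\eqref{EqSecondForm}.
\end{proof}

\section{Positivity of traces}\label{SecPositivity}

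\subsection{Positive traces via measures}

Herglotz's theorem \cite[Section~I.7]{Kat} states that a functional $T$ on trigonometric polynomials with $T(RR^*)\ge0$ for all $R$ is integration against a unique finite positive measure on $\RN/\ZN$. We recall the reason. Each translate $K_N(\cdot-y)$ of the Fej\'er kernel has the form $RR^*$. So the measures $T(K_N(\cdot-y))\,\dd y$ are positive of mass $T(1)$, and their weak limit represents $T$. The same kernels show that a continuous $1$-periodic function $h$ is nonnegative if $\int_0^1|R|^2h\,\dd x\ge0$ for all $R$.

\begin{prop}\label{PropMeasure}
Suppose that a trace $T$ is given on $\cA_0$ by a finite positive measure $\mu$. Let $\mu'$ be the restriction of $\mu$ to the complement of $B$. Then $\Theta\mu'=f(x)\,\dd x$ for some $f\in\cF_{l,\sigma}$.
\end{prop}

\begin{proof}
Let $S$ be an entire $1$-periodic function such that $S/p$ is holomorphic in $V$. We first show that
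\begin{equation}\label{EqExtended}
\int S_-\,\dd\mu'=t\int S_+\,\dd\mu'.
\end{equation}
Let $\gamma$ run over the roots of $P$ on the boundary of $U$, with multiplicity. For $0<\eps<q$, let $\gamma_\eps$ be the point obtained by moving $\gamma$ radially out of $\ovl U$ by the distance $\eps$. Put
\[
\phi_\eps=\prod_\gamma\frac{z-\gamma}{z-\gamma_\eps},\qquad z=\ee^{2\pi\ii x}.
\]
As a function of $z$, the quotient $\phi_\eps S/p$ is holomorphic near $\ovl U$, so its Laurent series converges uniformly on $\ovl U$. Applying~\eqref{EqTraceCondition} to the partial sums, we get
\[
\int(\phi_\eps S)_-\,\dd\mu=t\int(\phi_\eps S)_+\,\dd\mu.
\]
On $\ovl U$ we have $|z-\gamma_\eps|\ge\eps=|\gamma-\gamma_\eps|$, so each factor of $\phi_\eps$ has modulus at most $2$. The function $\phi_\eps$ vanishes at the points $\gamma$, and it tends to $1$ at all other points as $\eps\to0$. On $\RN/\ZN$ the zero set of both $p_+$ and $p_-$ is $B$. Hence both $(\phi_\eps)_+$ and $(\phi_\eps)_-$ tend to the indicator function of the complement of $B$, and dominated convergence gives~\eqref{EqExtended}.

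By Lemma~\ref{LemSigns} we may take $S=\ee^{-2\pi\ii kx}\Theta_+$ for any $k\in\ZN$. Using~\eqref{EqTheta}, we find
\[
S_-=q^k\ee^{-2\pi\ii kx}\Theta,\qquad tS_+=\ee^{2\pi\ii\sigma}q^{-k-l}\ee^{-2\pi\ii(k+l)x}\Theta.
\]
So~\eqref{EqExtended} is exactly the recurrence~\eqref{EqRecurrence} for the numbers $f_k=\int\ee^{-2\pi\ii kx}\Theta\,\dd\mu'$. Therefore $f=\sum f_k\ee^{2\pi\ii kx}$ belongs to $\cF_{l,\sigma}$. The measures $\Theta\mu'$ and $f(x)\,\dd x$ have the same Fourier coefficients, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThrMain}$, part~$1$]
Let $T$ be a positive trace. By Herglotz's theorem it is given on $\cA_0$ by a positive measure $\mu$. Since $\Theta>0$ on $\RN$, Proposition~\ref{PropMeasure} shows that $T$ has the form~\eqref{EqTrace}, with $\kappa_\xi=\mu(\{\xi\})\ge0$ and with $f\in\cF_{l,\sigma}$ nonnegative on $\RN$. These data are unique, because $\mu$ is.

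Conversely, any such data define a trace by Proposition~\ref{PropConstruction}. It remains to see when this trace satisfies~\eqref{EqPositivity}. If $f\ne0$, the first inequality holds, because $f$ has only isolated zeros. By~\eqref{EqSecondForm}, the second inequality reads
\[
\int_0^1|R|^2\,\ee^{-\pi\ii c}Hf_+\,\dd x>0\qquad\text{for all }R\ne0.
\]
The weight here is analytic, so this holds if and only if $f\ne0$ and $\ee^{-\pi\ii c}Hf_+\ge0$ on $\RN$. By Lemma~\ref{LemSigns}, the last condition is the second inequality in~\eqref{EqC}. So the trace is positive exactly when $f\in\cC_{l,\sigma}$.
\end{proof}

\subsection{The cone of nonnegative theta functions}

We now describe $\cC_{l,\sigma}$ by pairing zeros, as in the Fej\'er--Riesz theorem and in \cite[Section~3.2]{K1}.

\begin{proof}[Proof of Theorem~$\ref{ThrMain}$, part~$2$]
For $a_1,\dots,a_{l/2}\in\CN$ put
\[
g(x)=\prod_j\vartheta(x-a_j)\vartheta(x-\ovl{a_j}),\qquad \sigma'=\sum_j(a_j+\ovl{a_j}).
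\]
Then $g\in\cF_{l,\sigma'}$, and for real $x$ we have
\begin{equation}\label{EqSquares}
g(x)=\prod_j|\vartheta(x-a_j)|^2,\qquad \ee^{\pi\ii(lx-\sigma')}g_+(x)=\prod_j|\vartheta_2(x-a_j)|^2.
\end{equation}
Hence $\lambda g\in\cC_{l,\sigma}$ if and only if $\lambda>0$ and $\sigma'-\sigma\in2\ZN$.

It remains to show that every $f\in\cC_{l,\sigma}$ is a multiple of some $g$. By~\eqref{EqF} and the argument principle, $f$ has $l$ zeros on the torus $\CN/(\ZN+\ZN\tau)$. Since $f=f^*$, they are permuted by conjugation. The fixed points of conjugation are the images of $\RN$ and $\RN+\frac\tau2$, and by~\eqref{EqC} the zeros there have even multiplicity. So the zeros split into $l/2$ conjugate pairs. As $\frac{1+\tau}2$ is a fixed point, we can choose the $a_j$ so that $g$ has the same zeros as $f$. Then $f/g$ is entire, and $|f/g|$ has periods $1$ and $\tau$ because $\sigma$ and $\sigma'$ are real. By Liouville's theorem $f/g$ is constant.
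\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThrMain}$, part~$3$]
Let $l>0$. The translation $f(x)\mapsto f(x+\sigma/l)$ is an isomorphism from $\cC_{l,\sigma}$ onto $\cC_{l,0}$. To find the dimension, rewrite the second equation in~\eqref{EqF} as
\[
\ee^{\pi\ii(lx-\sigma)}f_+=\ee^{-\pi\ii(lx-\sigma)}f_-.
\]
This shows that the antilinear involution $f\mapsto f^*$ preserves $\cF_{l,\sigma}$, and that both functions in~\eqref{EqC} are real on $\RN$ when $f=f^*$. The elements with $f=f^*$ form a real space of dimension $l$, which contains $\cC_{l,\sigma}$. If all $a_j$ equal $\frac\sigma l+\frac\tau4$, then $\sigma'=\sigma$ and both periodic functions in~\eqref{EqSquares} are strictly positive. So this $g$ is an interior point of $\cC_{l,\sigma}$, and the dimension is $l$.

Let $l=0$. By part~2, $\cC_{0,\sigma}$ consists of the positive constants if $\sigma=c+m_0$ is an even integer, and is empty otherwise. Here $(-1)^{m_0}$ is the sign of $P$ on $S^1$, so the condition says that $\ee^{-\pi\ii c}P>0$ on $S^1$.
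\end{proof}

\begin{rem}\label{RemCorrections}
Theorem~\ref{ThrMain} differs from the printed statements of~\cite{K1} in three places. There $n$ denotes the total number of nonzero roots of $P$.
\begin{enumerate}\itemsep=0pt
\item In Theorem~3.7 of~\cite{K1}, where $l=n$, the factor in front of $f\big(x+\frac\tau2\big)$ is the reciprocal of the one in~\eqref{EqC}. This is a misprint, as~\eqref{EqSquares} shows for the theta products listed in that same theorem. Theorem~4.7 there has the correct sign.
\item In the two conditions of Theorem~4.7, the letter $n$ must be read as $l$. The cone $\cC_l$ of that theorem is then our $\cC_{l,0}$.
\item For $l=0$, Theorem~4.7 needs the hypothesis $\ee^{-\pi\ii c}P>0$ on $S^1$. For example, let $P=q+q^{-1}-z-z^{-1}$, so that $l=0$ and $r=1$. For $c=0$ the positive traces are $\lambda\int_0^1R\,\dd x+\kappa R(0)$ with $\lambda>0$ and $\kappa\ge0$. For $0<c<2$ there are none.
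\end{enumerate}
\end{rem}

\begin{thebibliography}{9}\itemsep=0pt

\bibitem{EKRS}
Etingof P., Klyuev D., Rains E., Stryker D., Twisted traces and positive forms on quantized Kleinian singularities of type~A, \textit{SIGMA} \textbf{17} (2021), 029, arXiv:2009.09437.

\bibitem{GT}
Gaiotto D., Teschner J., Schur quantization and complex Chern--Simons theory, arXiv:2406.09171.

\bibitem{Kat}
Katznelson Y., An introduction to harmonic analysis, 3rd ed., Cambridge University Press, Cambridge, 2004.

\bibitem{K1}
Klyuev D., Twisted traces and positive forms on generalized $q$-Weyl algebras, \textit{SIGMA} \textbf{18} (2022), 009, arXiv:2105.12652.

\bibitem{K2}
Klyuev D., A different approach to positive traces on generalized $q$-Weyl algebras, arXiv:2406.13120.

\bibitem{K3}
Klyuev D., Positive traces on quantized abelian Coulomb branches, arXiv:2510.25021.

\bibitem{KV}
Klyuev D., Vulakh J., Positive traces on certain ${\rm SL}(2)$ Coulomb branches, \textit{SIGMA} \textbf{22} (2026), 033, arXiv:2507.19447.

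\bibitem{Mum}
Mumford D., Tata lectures on theta.~I, Birkh\"auser, Boston, 1983.

\end{thebibliography}

\end{document}
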